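\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\en}{\mathsf{e}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Yang--Mills--Higgs fields with arbitrary symmetry breaking]{Asymptotics of finite energy Yang--Mills--Higgs fields on AC $3$-manifolds with arbitrary symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

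\begin{abstract}
We determine the behavior at infinity of every finite energy critical point of the Yang--Mills--Higgs energy on an asymptotically conical $3$-manifold. The structure group is any compact Lie group, and nothing is assumed about the link, the mass or the symmetry breaking. The curvature and the covariant derivative of the Higgs field decay quadratically, their transverse components decay exponentially, and the solution is asymptotic to a model $(A_\infty,\mu-\kappa/r)$. This extends a theorem of Fadel, which concerns $\mathrm{SU}(2)$ with positive mass and, except for monopoles, requires a positively curved link. The difference from the model is $O(r^{-1}(\log r)^{-1/2})$, and we construct a monopole that attains this rate. For monopoles on $\R^3$ the difference is $O(r^{-2})$, so the boundary conditions customarily imposed in higher rank follow from finite energy.
\end{abstract}

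\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $G$ be a compact Lie group, with an invariant inner product on its Lie algebra $\mathfrak g$, and let $P$ be a principal $G$-bundle over an oriented Riemannian $3$-manifold. The \emph{Yang--Mills--Higgs energy} of a connection $A$ on $P$ and a section $\Phi$ of the adjoint bundle $\mathfrak g_P$ is
\[
\mathcal E(A,\Phi)=\int\en,\qquad \en:=\tfrac12\bigl(|F_A|^2+|\nabla_A\Phi|^2\bigr).
\]
Its critical points are the solutions of
\begin{equation}\label{eq:YMH}
\nabla_A^*\nabla_A\Phi=0,\qquad d_A^*F_A=[\nabla_A\Phi,\Phi].
\end{equation}
Among them are the \emph{monopoles}, defined by $F_A=*\nabla_A\Phi$.

By an \emph{asymptotically conical (AC) end} of rate $\nu>0$ we mean $M=[1,\infty)_r\times\Sigma$, where the \emph{link} $(\Sigma,g_\Sigma)$ is a closed connected oriented surface, with a metric $g$ such that
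\[
|\nabla_C^j(g-g_C)|_{g_C}=O(r^{-\nu-j})\quad\text{for all }j\geq0,\qquad g_C:=dr^2+r^2g_\Sigma .
\]
An \emph{AC $3$-manifold} is a complete oriented $3$-manifold which, outside a compact set, is a finite union of such ends. We ask what finite energy implies about a solution of \eqref{eq:YMH} along an end.

For $G=\mathrm{SU}(2)$ on $\R^3$ the answer is due to Taubes \cite[Theorems IV.10.3 and IV.10.5]{JT}. Fadel \cite[Theorem 1.4]{Fad} treated AC $3$-manifolds with one end, again for $\mathrm{SU}(2)$ and with positive mass $m=\lim|\Phi|$. He proved that $\nabla_A\Phi$ decays quadratically and that the components of $F_A$ and $\nabla_A\Phi$ orthogonal to $\Phi$ decay exponentially. He obtained quadratic decay of $F_A$, and a limit at infinity, when the solution is a monopole or $\Sigma$ has positive Gaussian curvature. The curvature assumption enters through a Bochner argument with refined Kato inequalities. Vieira \cite{Vie} has carried that method to dimensions $n\geq4$, under sign conditions on the curvature of the cone and an a priori small quadratic bound.

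In higher rank there is a second difficulty. The symmetry breaking is called \emph{maximal} if the limit of $\Phi$ has abelian centralizer in $\mathfrak g$. When it is not maximal, the equations remain nonlinear at infinity. One then has to control the scale invariant quantity $R\int_{r>R}\en$, for which finite energy gives only the bound $o(R)$. Even for monopoles on $\R^3$, an asymptotic expansion is therefore imposed as a boundary condition \cite{Jar,MS,CN,Men}. Charbonneau and Nagy \cite[\S1]{CN} note that it is generally assumed but has not been proved in general.

We remove the restrictions on the link, the mass and the group, and we find the optimal rate of convergence.

\subsection{Main results}

In the first two theorems, $M$ is any AC end, $G$ is any compact Lie group, and $(A,\Phi)$ is a smooth finite energy solution of \eqref{eq:YMH} on $M$. The theorems thus apply to each end of an AC $3$-manifold.

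For an adjoint orbit $\cO\subset\mathfrak g$, let $m_*(\cO)$ be the least modulus of a nonzero eigenvalue of $\ad\mu_0$, where $\mu_0\in\cO$. Put $m_*(\cO)=\infty$ if $\ad\mu_0=0$.

\begin{theorem}[Symmetry breaking and decay]\label{thm:decay}
There are an adjoint orbit $\cO$ and $R_0>1$ such that the following hold for $r\geq R_0$.
\begin{itemize}
\item[(i)] $\Phi=\mu+\psi$, where the smooth section $\mu$ takes values in $\cO$, $[\mu,\psi]=0$, and $|\psi|\lesssim r^{-1}$.
\item[(ii)] The components of $F_A$ and $\nabla_A\Phi$ orthogonal to $\ker\ad\mu$, and all their covariant derivatives, are $O(e^{-\beta r})$ for every $\beta<m_*(\cO)$.
\item[(iii)] For every $j\geq0$,
\[
|\nabla_A^jF_A|+|\nabla_A^{j+1}\Phi|\lesssim r^{-2-j}.
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Limiting configuration]\label{thm:limit}
There are a principal $G$-bundle $P_\infty\to\Sigma$, a Yang--Mills connection $A_\infty$ on it, commuting $A_\infty$-parallel sections $\mu,\kappa$ of $\mathfrak g_{P_\infty}$, and an identification of $P$ with the pullback of $P_\infty$ for large $r$, such that for every $j\geq0$
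\begin{equation}\label{eq:expansion}
\bigl|\nabla_{A_\infty}^j(A-A_\infty)\bigr|+\Bigl|\nabla_{A_\infty}^j\Bigl(\Phi-\mu+\frac{\kappa}{r}\Bigr)\Bigr|\lesssim r^{-1-j}\,\vartheta(r),
\end{equation}
where $\vartheta(r)=(\log r)^{-1/2}$. The section $\mu$ corresponds to that of Theorem \ref{thm:decay}. If $(A,\Phi)$ is a monopole, then $F_{A_\infty}=\kappa\,\mathrm{vol}_\Sigma$. The rate improves in the following cases.
\begin{itemize}
\item[(i)] If the symmetry breaking is maximal, or if $(A,\Phi)$ is a monopole and $\Sigma$ has genus zero, one can take $\vartheta(r)=r^{-\sigma}$ for some $\sigma>0$.
\item[(ii)] If $(A,\Phi)$ is a monopole, $\Sigma$ is the round unit sphere and $\nu>1$, one can take $\vartheta(r)=r^{-1}$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $G=\mathrm{SU}(2)$, with the inner product $-2\tr(\xi\eta)$, and let $m>0$. Then the symmetry breaking is maximal and $m_*=m$. So the additional hypotheses in parts (iv) and (v) of \cite[Theorem 1.4]{Fad} can be dropped. Also, the polynomial convergence of the connection, which appears as a stronger assumption in \cite[Remark 1.8]{Fad}, always holds. The charge one monopole on $\R^3$ shows that the threshold $m_*$ and the powers of $r$ in Theorem \ref{thm:decay} are sharp. Its translates show that Theorem \ref{thm:limit}(ii) is sharp.
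\end{remark}

The logarithmic rate is also sharp, even for monopoles on complete manifolds.

\begin{theorem}[Optimality of the general rate]\label{thm:example}
There are an AC $3$-manifold with one end, whose link is a flat torus, and a finite energy $\mathrm U(4)$ monopole on it such that, in every gauge and for every connection $A_\infty$ pulled back from the link,
\[
\sup_{\{r\}\times\Sigma}|A-A_\infty|\gtrsim r^{-1}(\log r)^{-1/2}\quad\text{for all large }r.
\]
The same happens for an $\mathrm{SU}(2)$ monopole along one end of an AC $3$-manifold with two ends.
\end{theorem}

We record two consequences of Theorem \ref{thm:limit}. The first gives the boundary conditions of \cite[\S2]{CN}, whose $\kappa$ is twice ours, and the quantization condition of \cite{GNO}.

\begin{corollary}[Euclidean monopoles]\label{cor:R3}
Every finite energy monopole on $\R^3$ with compact structure group satisfies, in a suitable gauge near infinity,
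\[
A=A_\infty+O(r^{-2}),\qquad \Phi=\mu-\frac\kappa r+O(r^{-2}),\qquad \nabla_A\Phi=\frac{\kappa\,dr}{r^2}+O(r^{-3}).
\]
Here $\mu$ and $\kappa$ are parallel and commute, $F_{A_\infty}=\kappa\,\mathrm{vol}_{S^2}$, and $\exp(4\pi\kappa)=1$.
\end{corollary}

\begin{corollary}[Energy formula]\label{cor:energy}
Let $(A,\Phi)$ be a finite energy solution of \eqref{eq:YMH} on an AC $3$-manifold $X$, with limiting data $(A_{\infty,i},\mu_i,\kappa_i)$ on the links $\Sigma_i$. Then
\[
\|\nabla_A\Phi\|_{L^2(X)}^2=\sum_i\Vol(\Sigma_i)\langle\mu_i,\kappa_i\rangle .
\]
For a monopole, $\mathcal E(A,\Phi)=\sum_i\int_{\Sigma_i}\langle\mu_i,F_{A_{\infty,i}}\rangle$.
\end{corollary}

\subsection{Organization}

In Section \ref{sec:breaking} we reduce the structure group to the stabilizer of the limit of $\Phi$. An estimate in the style of Agmon \cite{Agm} shows that the error in this reduction is exponentially small.

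Section \ref{sec:quadratic} proves Theorem \ref{thm:decay}. In place of a refined Bochner inequality we use conservation of the stress-energy tensor, the tool behind the scaling identities of \cite{JT} and the monotonicity formula of \cite{Pri}. The curvature of the link does not appear in this identity. The Higgs field contributes terms of the wrong sign, and the main point is that these can be bounded beforehand.

The proof of Theorem \ref{thm:limit}, in Section \ref{sec:limit}, follows Simon's method \cite{Sim}. Yang \cite{Yan} applied that method to Yang--Mills connections in higher dimensions, assuming a quadratic curvature bound. The method needs a \L ojasiewicz inequality on the link. Such inequalities are due to R\aa de \cite{Rad} for the Yang--Mills energy and, with an unspecified exponent, to Feehan and Maridakis \cite{FM} for coupled energies. The optimal rate requires the exponent $3/4$, which is familiar from the norm square of a moment map and from pure Yang--Mills theory on surfaces; see \cite{Nee,Rad} and \cite[Appendix A]{Woo}. In Section \ref{sec:gradient} we prove it for the coupled energy, by a direct argument that does not use analyticity.

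Section \ref{sec:example} deduces Theorem \ref{thm:example} from an existence theorem of Mochizuki \cite{Moc}.

\subsection{Notations and conventions}

Constants implicit in $\lesssim$ and $O(\cdot)$ may depend on the end, the solution, the exponents and the number of derivatives, but not on the point. We increase $R_0$ when needed. The Laplacian is $\Delta=d^*d$, and $M$ is oriented by $dr\wedge\mathrm{vol}_\Sigma$. Neither \eqref{eq:YMH} nor finiteness of the energy depends on the invariant inner product. In Sections \ref{sec:gradient} and \ref{sec:limit} we therefore fix an embedding $G\subset\mathrm U(N)$ and make all estimates with $-\tr(\xi\eta)$.

\section{Symmetry breaking along the end}\label{sec:breaking}

In this section we find the orbit $\cO$ and prove Theorem \ref{thm:decay}(ii).

\subsection{Local estimates and the limit of the Higgs field}

The equations are preserved by the scaling $(g,A,\Phi)\mapsto(R^{-2}g,A,R\Phi)$. On the annuli $\{R/2\leq r\leq2R\}$ the metrics $R^{-2}g$ are uniformly controlled, with all derivatives. We use two standard local facts. The first is the scaled form of the $\varepsilon$-regularity theorem \cite[Theorem 4.2]{Fad}, which needs no bound on $|\Phi|$. The second is elliptic regularity in Uhlenbeck's Coulomb gauge \cite{Uhl}.

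\begin{itemize}
\item[(R1)] There are $\varepsilon_0,\sigma_0,C_0>0$ such that, if $r(x)$ is large, $0<s\leq\sigma_0r(x)$ and $s\int_{\mathbb B_s(x)}\en<\varepsilon_0$, then $\en(x)\leq C_0s^{-3}\int_{\mathbb B_s(x)}\en$.
\item[(R2)] Consider a smooth pair on a ball of fixed size with controlled metric. Suppose that $|F_A|$, $|\Phi|$ and $|\nabla_A\Phi|$ are bounded, and that \eqref{eq:YMH} holds up to errors that are bounded with all covariant derivatives. Then on a smaller ball there is a gauge in which $A$ and $\Phi$ are bounded in every $C^k$, in terms of these data.
\end{itemize}

\begin{lemma}\label{lem:orbit}
We have $\en\to0$ as $r\to\infty$, and there is an adjoint orbit $\cO$ with $\dist(\Phi,\cO)\to0$. All covariant derivatives of $F_A$ and $\Phi$ are bounded.
\end{lemma}

\begin{proof}
The first claim is (R1) with $s=1$.

Next, any Lipschitz function $v$ on $M$ with $dv\in L^2$ has a limit at infinity. Indeed, let $v_j$ be its mean on $\Omega_j=\{2^j\leq r\leq2^{j+2}\}$. The scale invariant Sobolev--Poincar\'e inequality gives
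\[
\|v-v_j\|_{L^6(\Omega_j)}\lesssim\|dv\|_{L^2(\Omega_j)}\to0 .
\]
Comparing on $\Omega_j\cap\Omega_{j+1}$ gives $|v_{j+1}-v_j|\lesssim2^{-j/2}$, so the $v_j$ converge. Since $v$ is Lipschitz, the $L^6$ bound also forces $\sup_{\Omega_j}|v-v_j|\to0$.

Taking $v=|\Phi|$ shows that $\Phi$ is bounded. Hence there are an orbit $\cO$ and points $x_n\to\infty$ with $\dist(\Phi(x_n),\cO)\to0$. Now take $v=\dist(\Phi,\cO)$, which satisfies $|dv|\leq|\nabla_A\Phi|$. Its limit must be zero. The last claim follows from (R2).
\end{proof}

Fix $\mu_0\in\cO$ and let $H$ be its stabilizer. Then $\mathfrak h=\ker\ad\mu_0$ is the normal space of $\cO$ at $\mu_0$, and $\mathfrak m=\mathfrak h^\perp$ satisfies $[\mathfrak h,\mathfrak m]\subset\mathfrak m$. The nearest point projection onto $\cO$ is smooth and equivariant near $\cO$. Applying it to $\Phi$ gives, for $r\geq R_0$, a section $\mu$ with values in $\cO$ such that
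\[
\Phi=\mu+\psi,\qquad[\mu,\psi]=0,\qquad|\psi|\to0 .
\]
The section $\mu$ reduces $P$ to an $H$-bundle $Q$, and $\mathfrak g_P=\mathfrak h_Q\oplus\mathfrak m_Q$. We call the second component \emph{transverse} and denote it by $\perp$. Write $A=B+\omega$, where $B$ is a connection on $Q$ and $\omega\in\Omega^1(\mathfrak m_Q)$. Then $\nabla_B\mu=0$, and
\begin{equation}\label{eq:split}
\nabla_A\Phi=\nabla_B\psi+[\omega,\Phi],\qquad F_A=F_B+d_B\omega+\tfrac12[\omega\wedge\omega].
\end{equation}
The transverse part of $\nabla_A\Phi$ is $[\omega,\Phi]$.

\subsection{Exponential decay of the transverse components}

\begin{proposition}\label{prop:exp}
For all $j\geq0$ and $0<\beta<m_*(\cO)$ we have $|\nabla_A^j\omega|\lesssim e^{-\beta r}$.
\end{proposition}

\begin{proof}
We may assume $\mathfrak m\neq0$. Since $|[\omega,\Phi]|\geq(m_*-o(1))|\omega|$, we have $\omega\in L^2$. Let $\chi\geq0$ be Lipschitz with compact support in $\{r>R_0\}$. Pairing the second equation of \eqref{eq:YMH} with $\chi^2\omega$ gives
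\[
\int\langle F_A,d_A(\chi^2\omega)\rangle+\chi^2|[\omega,\Phi]|^2=0 .
\]
By \eqref{eq:split}, $d_A\omega=F_A^\perp+O(|\omega|^2)$. Therefore
\[
\int\chi^2\bigl(|F_A^\perp|^2+|[\omega,\Phi]|^2-C|F_A||\omega|^2\bigr)\leq2\int\chi|d\chi||\omega||F_A^\perp|,
\]
and Young's inequality yields
\begin{equation}\label{eq:agmon}
\int\chi^2\bigl(|[\omega,\Phi]|^2-C|F_A||\omega|^2\bigr)\leq\int|d\chi|^2|\omega|^2 .
\end{equation}
As $\omega\in L^2$, this extends to bounded Lipschitz $\chi$ supported in $\{r>R_0\}$.

We know that $|F_A|\to0$ and $|dr|\to1$. So there are $c>0$ and $R_1>R_0$ such that the bracket in \eqref{eq:agmon} is at least $(\beta^2|dr|^2+c)|\omega|^2$ for $r\geq R_1$. Take $\chi=\chi_0e^{\beta\min(r,n)}$, where the cutoff $\chi_0$ vanishes for $r\leq R_1$ and equals $1$ for $r\geq R_1+1$. Then $c\int\chi^2|\omega|^2$ is bounded independently of $n$. Hence $e^{\beta r}\omega\in L^2$.

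All covariant derivatives of $\mu$ are bounded, by Lemma \ref{lem:orbit}. Since $\nabla_A\mu=[\omega,\mu]$, so are those of $\omega$. Interpolating between $L^2$ and $C^k$ in the gauges of (R2), with $k$ large, gives $|\nabla_A^j\omega|\lesssim e^{-\theta\beta r}$ for every $\theta<1$. This suffices, because $\beta<m_*$ was arbitrary.
\end{proof}

Theorem \ref{thm:decay}(ii) now follows from \eqref{eq:split}. Call a section \emph{negligible} if it decays exponentially in $r$ with all its covariant derivatives. The section $\mu$ is $B$-parallel and commutes with $\mathfrak h_Q$. Hence
\begin{equation}\label{eq:reduced}
\nabla_B^*\nabla_B\psi\quad\text{and}\quad d_B^*F_B-[\nabla_B\psi,\psi]\quad\text{are negligible.}
\end{equation}
If $(A,\Phi)$ is a monopole, then $F_B-*\nabla_B\psi$ is negligible as well.

\section{Quadratic decay}\label{sec:quadratic}

This section completes the proof of Theorem \ref{thm:decay}. Within it we decrease $\nu$ so that $\nu<1$, and all integrals are over subsets of $\{r\geq R_0\}$. For a function $h$ of $r$ alone,
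\begin{equation}\label{eq:radial}
\Delta h=-h''-2r^{-1}h'+O\bigl(r^{-\nu}|h''|+r^{-1-\nu}|h'|\bigr).
\end{equation}
For a $1$-form $\xi$, let $\xi^T=\xi-\xi(\partial_r)\,dr$ be its tangential part.

\subsection{Estimates for the Higgs field}

\begin{lemma}\label{lem:higgs}
We have $|\psi|\lesssim r^{-1}$, and
\begin{equation}\label{eq:higgs}
\sup_{R\geq R_0}R\int_{r>R}|\nabla_A\Phi|^2<\infty,\qquad\int r\,|(\nabla_A\Phi)^T|^2<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:reduced} and Kato's inequality, $\Delta|\psi|\leq Ce^{-cr}$ weakly. By \eqref{eq:radial}, the positive function $w=r^{-1}-r^{-1-\nu/2}$ satisfies $\Delta w\gtrsim r^{-3-\nu/2}$ for $r\geq R_0$. For large $C'$, the function $|\psi|-C'w$ is thus subharmonic, is negative at $r=R_0$, and tends to zero. The maximum principle gives $|\psi|\leq C'w$.

Using this bound, \eqref{eq:reduced} and \eqref{eq:radial}, we compute
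\begin{align*}
-\tfrac12\Delta(r|\psi|^2)&=r|\nabla_B\psi|^2+\langle dr,d|\psi|^2\rangle+r^{-1}|\psi|^2+O(r^{-3-\nu})\\
&=r^{-1}|\nabla_B(r\psi)|^2+O(r^{-3-\nu}).
\end{align*}
The error is integrable. Multiply by a radial cutoff $\chi_R$ that vanishes near $r=R_0$ and for $r\geq2R$, equals $1$ on $[2R_0,R]$, is independent of $R$ on $[R_0,2R_0]$, and has $|\Delta\chi_R|\lesssim R^{-2}$ on $[R,2R]$. Since $r|\psi|^2\lesssim r^{-1}$, the integral $\int r|\psi|^2\Delta\chi_R$ is bounded uniformly in $R$. Hence
\[
\int r^{-1}|\nabla_B(r\psi)|^2<\infty .
\]
Up to a negligible term, $\nabla_A\Phi=r^{-1}\nabla_B(r\psi)-r^{-1}\psi\,dr$. The last term is $O(r^{-2})$ and has no tangential part. Both estimates in \eqref{eq:higgs} follow.
\end{proof}

\subsection{The stress-energy identity}

\begin{proposition}\label{prop:tail}
The function $\Theta(R):=R\int_{r>R}\en$ is bounded.
\end{proposition}

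\begin{proof}
Put $\xi=\nabla_A\Phi$ and $\eta=*F_A$. The stress-energy tensor is
\[
S_{ij}=\langle\xi_i,\xi_j\rangle-\langle\eta_i,\eta_j\rangle+\tfrac12\bigl(|\eta|^2-|\xi|^2\bigr)g_{ij}.
\]
Both $1$-forms are coclosed, and $d_A\xi=*[\eta,\Phi]$, $d_A\eta=*[\xi,\Phi]$. By invariance of the inner product,
\[
\nabla^iS_{ij}=\langle\xi^i,(d_A\xi)_{ij}\rangle-\langle\eta^i,(d_A\eta)_{ij}\rangle=0 .
\]
Moreover,
\[
\tr S=\tfrac12\bigl(|\eta|^2-|\xi|^2\bigr),\qquad\tr S+S(\partial_r,\partial_r)=|\eta^T|^2-|\xi^T|^2+O(r^{-\nu}\en).
\]

Let $h=\min(r,R)$ and $Y=h\,r\partial_r$. On the exact cone $\nabla(r\partial_r)$ is the identity. So, after lowering an index,
\[
\nabla Y=h\,g+rh'\,dr\otimes dr+O(hr^{-\nu}).
\]
Integrate $\operatorname{div}(S(Y,\cdot))=\langle S,\nabla Y\rangle$ over $\{R_0\leq r\leq R'\}$. The inner boundary term does not depend on $R$. The outer one is $O(RR'\int_{r=R'}\en)$, which tends to zero along a sequence $R'\to\infty$ because $\en\in L^1$. We obtain
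\[
\int_{r<R}r\bigl(|\eta^T|^2-|\xi^T|^2\bigr)+\frac R2\int_{r>R}\bigl(|\eta|^2-|\xi|^2\bigr)\leq C+C\int hr^{-\nu}\en .
\]
The two negative terms on the left are bounded, by \eqref{eq:higgs}. Also $hr^{-\nu}\leq h^{1-\nu}$. Hence, by Fubini's theorem,
\[
\Theta(R)\lesssim1+\int\min(r,R)^{1-\nu}\en\lesssim1+\int_{R_0}^Rs^{-1-\nu}\Theta(s)\,ds .
\]
Since $s^{-1-\nu}$ is integrable, Gronwall's inequality bounds $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Only (iii) remains. Let $R=r(x)$ be large and let $\sigma\leq\sigma_0$ be small. Proposition \ref{prop:tail} gives $\sigma R\int_{\mathbb B_{\sigma R}(x)}\en\leq C\sigma$. Fix $\sigma$ with $C\sigma<\varepsilon_0$. Then (R1) gives $\en(x)\lesssim R^{-4}$.

By this bound, Lemma \ref{lem:higgs} and \eqref{eq:reduced}, the pair $(B,R\psi)$ satisfies the hypotheses of (R2) for the metric $R^{-2}g$, uniformly in $R$. Scaling back,
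\begin{equation}\label{eq:symbol}
|\nabla_B^jF_B|\lesssim r^{-2-j},\qquad|\nabla_B^j\psi|\lesssim r^{-1-j}\qquad(j\geq0).
\end{equation}
As $\omega$ is negligible, (iii) follows.
\end{proof}

\section{A gradient inequality on the link}\label{sec:gradient}

This section concerns only the surface $\Sigma$, and $\|\cdot\|$ is the norm of $L^2(\Sigma)$. Let $V\to\Sigma$ be a Hermitian vector bundle of rank $N$. For a pair $u=(a,\phi)$, consisting of a unitary connection and a skew-Hermitian endomorphism, put $f=*F_a$ and
\[
W(u)=\tfrac12\|f\|^2+\tfrac12\|d_a\phi\|^2 .
\]
The $L^2$ gradient of $W$ is
\[
\cM(u)=(\cM_1,\cM_2)=\bigl(d_a^*F_a-[d_a\phi,\phi],\ d_a^*d_a\phi\bigr),\qquad d_a^*F_a=-*d_af .
\]
Thus $u$ is critical exactly when $\phi$ and $f$ are parallel. In that case $[f,\phi]=*d_ad_a\phi=0$.

\subsection{The exponent $3/4$}

\begin{theorem}\label{thm:loj}
Let $u_n\to u_0$ in $C^\infty$, and let $\delta_n\to0$ be positive numbers such that $\|\cM(u_n)\|_{C^k}=O(\delta_n^3)$ for every $k$. Then $W(u_n)-W(u_0)=O(\delta_n^4)$.
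\end{theorem}

\begin{proof}
We drop the index $n$; all constants are independent of it. The limit $u_0=(a_0,\phi_0)$ is critical, and we write $f_0=*F_{a_0}$. The form $\eta=d_a\phi$ satisfies $d_a^*\eta=\cM_2$ and $d_a\eta=[F_a,\phi]$. It therefore solves the elliptic equation
\[
(d_ad_a^*+d_a^*d_a)\eta-[[\eta,\phi],\phi]+*[f,\eta]=d_a\cM_2+[\cM_1,\phi].
\]
Also $\|\eta\|^2=\langle\cM_2,\phi\rangle=O(\delta^3)$. Elliptic estimates and the formula for $\cM_1$ give, for every $k$,
\begin{equation}\label{eq:first}
\|d_a\phi\|_{C^k}+\|d_af\|_{C^k}\lesssim\|d_a\phi\|+\delta^3\lesssim\delta^{3/2}.
\end{equation}

\emph{Step 1: reduction to scalar $f_0$.} The eigenbundles of $f_0$ split $V$, and $u_0$ is block diagonal for this splitting. The corresponding spectral projections of $f$ converge smoothly to those of $f_0$. After gauge transformations converging smoothly to the identity, we may assume that $f$ is block diagonal too.

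Write $u=u'+w$, where $u'$ is block diagonal and $w=(w_1,w_2)$ is off-diagonal. The off-diagonal parts of $d_af$ and of $*d_ad_a\phi=[f,\phi]$ are $[w_1,f]$ and $[f,w_2]$. On off-diagonal endomorphisms $\ad f$ is uniformly invertible. So \eqref{eq:first} gives $\|w\|_{C^k}=O(\delta^{3/2})$ for all $k$. Hence, in every $C^k$ and for $0\leq s\leq1$,
\[
\cM(u'+sw)=\cM(u')+s\,D\cM_{u'}(w)+O(\delta^3).
\]
The first term on the right is block diagonal and the second is off-diagonal. Taking $s=1$ shows that each is $O(\delta^3)$. In particular
\[
W(u)-W(u')=\int_0^1\langle\cM(u'+sw),w\rangle\,ds=O(\delta^{9/2}).
\]

Each block of $u'$ satisfies the hypotheses of the theorem. We may therefore assume that $f_0$ is a constant multiple of the identity. Put $\zeta=f-f_0$ and $\epsilon=\|\zeta\|_{C^0}$. Since $\int\tr\zeta=0$,
\begin{equation}\label{eq:central}
W(u)-W(u_0)=\tfrac12\|\zeta\|^2+\tfrac12\|d_a\phi\|^2 .
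\end{equation}

\emph{Step 2: splitting by the eigenvalues of $\phi$.} Let $i\lambda_1,\dots,i\lambda_N$ be the eigenvalues of $\phi$, with $\lambda_1\leq\dots\leq\lambda_N$. By \eqref{eq:first}, each function $\lambda_j$ has oscillation at most $\delta$ when $n$ is large. Fix $x_0\in\Sigma$ and cut the list wherever $\lambda_{j+1}(x_0)-\lambda_j(x_0)\geq3\delta$. Number the resulting groups $I=1,2,\dots$ in increasing order. At every point, eigenvalues in different groups differ by at least $\delta$, and those in group $I$ are within $O(\delta)$ of a constant $c_I$.

Let $p_I$ be the spectral projection of group $I$, which is smooth. From now on, blocks refer to this new splitting. Write $a=b+\alpha$ and $\zeta=\zeta'+\zeta''$, with $b,\zeta'$ block diagonal and $\alpha,\zeta''$ off-diagonal. Put $h=\phi-i\sum c_Ip_I$. Then $|h|=O(\delta)$ and $d_bh=d_b\phi$.

Let $\theta$ be a section that is diagonal, with entries $i\theta_j$, in a pointwise unitary eigenbasis of $\phi$. The decomposition $d_a\phi=d_b\phi+[\alpha,\phi]$ into diagonal and off-diagonal blocks gives
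\[
\langle\cM_2,\theta\rangle=\langle d_b\phi,d_b\theta\rangle+\int\sum_{j,k}(\lambda_j-\lambda_k)(\theta_j-\theta_k)|\alpha_{jk}|^2 .
\]
First take $\theta=i\sum_II\,p_I$, which is $b$-parallel. This gives $\int\sum|\lambda_j-\lambda_k||\alpha_{jk}|^2=O(\delta^3)$. Then take $\theta=h$. The two choices yield, respectively,
\begin{equation}\label{eq:alpha}
\|\alpha\|=O(\delta),\qquad\|d_b\phi\|=O(\delta^2).
\end{equation}
Next, since $f_0$ is a constant scalar,
\[
\langle\cM_1,\alpha\rangle=\langle\zeta,*d_a\alpha\rangle+\|[\alpha,\phi]\|^2 .
\]
Pointwise, $*d_a\alpha=\zeta''+O(|\alpha|^2)$. Together with \eqref{eq:alpha}, this proves
\begin{equation}\label{eq:second}
\|\zeta''\|^2+\|d_a\phi\|^2\lesssim\delta^4+\epsilon\delta^2 .
\end{equation}
By \eqref{eq:central} and \eqref{eq:second}, it remains to show that $\epsilon=O(\delta^2)$.

\emph{Step 3: a degree argument.} Suppose instead that $\delta^2=o(\epsilon)$ along a subsequence. Then \eqref{eq:second} and \eqref{eq:first} give $\|\zeta''\|=o(\epsilon)$ and $\|d_a\zeta\|_{C^0}=o(\epsilon)$. Along a further subsequence, $\zeta/\epsilon$ converges uniformly to a nonzero $a_0$-parallel section $\zeta_*$, and $\zeta'/\epsilon\to\zeta_*$ in $L^2$.

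The block diagonal part of $[d_a\phi,\phi]$ is $[d_b\phi,h]$, whose $L^2$ norm is $O(\delta^3)$. By the formula for $\cM_1$, the block diagonal part of $d_a\zeta$ obeys the same bound. It differs from $d_a\zeta'$ by $O(|\alpha||\zeta|)$. Hence
\[
\|d_a\zeta'\|\lesssim\delta^3+\delta\epsilon=o(\epsilon^{3/2}).
\]
Put $\xi=\epsilon^{-1}(1+d_a^*d_a)^{-1}\zeta'$. Then $\xi\to\zeta_*$ in $W^{2,2}$, hence uniformly. By the spectral theorem,
\[
\|d_a\xi\|^2\leq\epsilon^{-2}\|d_a\zeta'\|^2=o(\epsilon).
\]

Let $p_*$ be the spectral projection of $\zeta_*$ for a nonzero eigenvalue, and let $p$ be the nearby spectral projection of $\xi$. Then $p\to p_*$ uniformly and $|d_ap|\lesssim|d_a\xi|$. The images of $p$ and $p_*$ are isomorphic bundles, so they have the same rank and degree. The Chern--Weil formula gives
\[
\int\tr(pf)+O(\|d_ap\|^2)=\int\tr(p_*f_0)=\int\tr(pf_0).
\]
Thus $\int\tr(p\zeta)=o(\epsilon)$. But $\epsilon^{-1}\int\tr(p\zeta)\to\int\tr(p_*\zeta_*)\neq0$, a contradiction.
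\end{proof}

\subsection{Two cases with exponent $1/2$}

\begin{proposition}\label{prop:half}
Let $a_n\to a_0$ in $C^\infty$, and let $\delta_n\to0$ be positive with $\|d_{a_n}f_n\|_{C^k}=O(\delta_n)$ for every $k$. Suppose that $\Sigma$ has genus zero, or that all these connections come from one principal $H$-bundle $Q$ with $\mathfrak h$ abelian. Then $\|f_n\|^2-\|f_0\|^2=O(\delta_n^2)$.
\end{proposition}

\begin{proof}
Again drop $n$ and put $\zeta=f-f_0$. In the abelian case all connections on $Q$ induce the same connection on $\mathfrak h_Q$, and $\zeta=*d_{a_0}(a-a_0)$ is orthogonal to the parallel sections. So $\|f\|^2-\|f_0\|^2=\|\zeta\|^2\lesssim\|d_af\|^2$, by the Poincar\'e inequality.

In genus zero, repeat Step 1 above with $\phi=0$. Now $w$ and $\cM(u'+sw)$ are $O(\delta)$, so $W(u)-W(u')=O(\delta^2)$. We may thus assume that $f_0$ is scalar, and must show that $\|\zeta\|=O(\delta)$. The connection induced by $a_0$ on $\operatorname{End}V$ is flat, hence trivial, and has no harmonic $1$-forms. By the slice theorem we can arrange $a=a_0+x$, with $d_{a_0}^*x=0$ and $x\to0$ in $W^{1,2}$. We have
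\[
*\zeta=d_{a_0}x+\tfrac12[x\wedge x]=d_ax-\tfrac12[x\wedge x].
\]
The first equality and $W^{1,2}\subset L^4$ give $\|x\|_{W^{1,2}}\lesssim\|\zeta\|$. Pairing the second with $*\zeta$ then gives $\|\zeta\|^2\lesssim\|d_a\zeta\|\,\|\zeta\|+\|\zeta\|^3$. Since $\zeta\to0$, the claim follows.
\end{proof}

\section{Limiting configuration}\label{sec:limit}

We now prove Theorem \ref{thm:limit} and its corollaries. Here $\nu$ is again the given rate of the end.

\subsection{Convergence along the end}

Parallel transport by $B$ along the rays identifies $Q$ with the pullback of an $H$-bundle $Q_\infty\to\Sigma$. Put $P_\infty=Q_\infty\times_HG$ and $V=Q_\infty\times_H\mathbb C^N$. The section $\mu$ is now independent of $r$. With $t=\log r$, write
\[
B=a(t),\qquad\psi=r^{-1}\phi(t),\qquad u=(a,\phi),\qquad v=\dot u=(\dot a,\dot\phi).
\]
Then $F_B=dt\wedge\dot a+F_a$. We use the cylinder metric $dt^2+g_\Sigma$. Let $|\cdot|_{k,t}$ be the supremum over $\{t\}\times\Sigma$ of all $B$-covariant derivatives of order at most $k$, including those in the $t$ direction. By \eqref{eq:symbol}, $\dot a$, $F_a$ and $\phi$ are bounded in each of these norms.

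The energy of $(B,\psi)$ for the metric $g_C$ is
\[
\frac12\int e^{-t}\bigl(\|\dot a\|^2+\|F_a\|^2+\|\dot\phi-\phi\|^2+\|d_a\phi\|^2\bigr)\,dt .
\]
Replacing $g$ by $g_C$ in \eqref{eq:reduced} therefore gives
\begin{equation}\label{eq:cylinder}
\ddot u-\dot u=\cM(u)+O(e^{-\nu t}),\qquad d_a^*\dot a+[\dot\phi,\phi]=O(e^{-\nu t}).
\end{equation}
The second equation is the radial component of the equation for the connection. For a monopole we also have
\begin{equation}\label{eq:bog}
\dot a=-*d_a\phi+O(e^{-\nu t}),\qquad\dot\phi=\phi+*F_a+O(e^{-\nu t}).
\end{equation}
All these error bounds hold in every norm $|\cdot|_{k,t}$.

Differentiate the first equation of \eqref{eq:cylinder} in $t$. The second order part of $D\cM_u(v)$ is $(d_a^*d_a\dot a,d_a^*d_a\dot\phi)$. By the second equation, $d_ad_a^*\dot a$ is of first order in $v$, up to $O(e^{-\nu t})$. So $v$ solves a linear elliptic system with principal part $-\partial_t^2+\nabla_a^*\nabla_a$ and right side $O(e^{-\nu t})$. Its coefficients are bounded with all covariant derivatives. Interior estimates in the gauges of (R2), followed by \eqref{eq:cylinder}, give
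\begin{equation}\label{eq:gamma}
|v|_{k,t}+|\cM(u)|_{k,t}\lesssim\gamma(t):=\Bigl(\int_{t-1}^{t+1}\|v\|^2\Bigr)^{1/2}+e^{-\nu t}.
\end{equation}

\begin{lemma}\label{lem:J}
The function $J(t):=\int_t^\infty\|v\|^2+e^{-\nu t}$ is finite, and $J(t)\lesssim t^{-2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:cylinder},
\[
\frac d{dt}\Bigl(W(u)-\tfrac12\|v\|^2\Bigr)=-\|v\|^2+O(e^{-\nu t}).
\]
The bracket is bounded. So $J$ is finite, $\gamma\to0$, $W(u(t))$ has a limit $W_\infty$, and
\begin{equation}\label{eq:J}
J(t)\leq W(u(t))-W_\infty+Ce^{-\nu t}.
\end{equation}

We claim that $|W(u(t))-W_\infty|\lesssim\gamma(t)^{4/3}$. Otherwise the ratio of the two sides tends to infinity along some $t_n\to\infty$. By Uhlenbeck compactness \cite{Uhl} and the bounds on all derivatives, a subsequence of $u(t_n)$ converges smoothly after gauge transformations of $Q_\infty$. Its limit $u_0$ has $W(u_0)=W_\infty$. In view of \eqref{eq:gamma}, this contradicts Theorem \ref{thm:loj} with $\delta_n=\gamma(t_n)^{1/3}$.

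Since $\gamma(t)^2+e^{-\nu t}\lesssim J(t-1)-J(t+1)$, the claim and \eqref{eq:J} give
\[
J(t+1)^{3/2}\lesssim J(t-1)-J(t+1).
\]
It follows that $J(t+1)^{-1/2}-J(t-1)^{-1/2}\geq c>0$. Indeed, if $J(t-1)\leq2J(t+1)$ this follows from the mean value theorem. Otherwise the difference is at least $(\sqrt2-1)J(t-1)^{-1/2}$. Summing gives $J(t)^{-1/2}\gtrsim t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}, general case]
Lemma \ref{lem:J} gives $\gamma(t)\lesssim t^{-1}$. By Cauchy--Schwarz it also gives $\int_t^{2t}\gamma\lesssim t^{1/2}J(t-1)^{1/2}\lesssim t^{-1/2}$. Summing over dyadic intervals, $\int_t^\infty\gamma\lesssim t^{-1/2}$.

By \eqref{eq:gamma}, $u(t)$ therefore converges in $C^0$ to a pair $u_\infty=:(A_\infty,-\kappa)$. If $a(t)$ is bounded in $C^{k-1}$, the $C^k$ norms defined by $a(t)$ and by a fixed connection are uniformly equivalent. Induction on $k$ gives
\begin{equation}\label{eq:converge}
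\|u(t)-u_\infty\|_{C^k(\Sigma)}\lesssim\int_t^\infty\gamma .
\end{equation}
Moreover $\cM(u_\infty)=0$, so $A_\infty$ is Yang--Mills and $\kappa$ is parallel. Since $A_\infty$ is a connection on $Q_\infty$ and $\kappa$ takes values in $\mathfrak h_{Q_\infty}$, the section $\mu$ is parallel and commutes with $\kappa$.

Finally,
\[
A-A_\infty=(a-A_\infty)+\omega,\qquad\Phi-\mu+\kappa/r=r^{-1}(\phi+\kappa).
\]
Passing from the cylinder metric to $g$ contributes a factor $r^{-1}$ for each covariant index. So \eqref{eq:gamma}, \eqref{eq:converge} and Proposition \ref{prop:exp} give \eqref{eq:expansion}. For a monopole, \eqref{eq:bog} gives $\kappa=*F_{A_\infty}$.
\end{proof}

\subsection{Polynomial rates}

\begin{proof}[Proof of Theorem \ref{thm:limit}(i)]
In both cases $d_a\phi$ and $d_a{*F_a}$ are $O(\gamma)$, with all their derivatives along $\Sigma$. For a monopole this follows from \eqref{eq:bog} and \eqref{eq:gamma}. If $\mathfrak h$ is abelian, it follows from \eqref{eq:gamma}, because then $\cM=(d_a^*F_a,d_a^*d_a\phi)$ and $d_a$ is a fixed operator on $\mathfrak h_{Q_\infty}$.

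Now use Proposition \ref{prop:half} in place of Theorem \ref{thm:loj} in the proof of Lemma \ref{lem:J}. We get $|W(u(t))-W_\infty|\lesssim\gamma(t)^2$, and hence $J(t+1)\lesssim J(t-1)-J(t+1)$. So $J$ and $\gamma$ decay exponentially in $t$, and \eqref{eq:gamma} and \eqref{eq:converge} give the result.
\end{proof}

For part (ii) we linearize \eqref{eq:bog} at $u_\infty$. With $d=d_{A_\infty}$, this gives the symmetric operator
\[
\cL(\alpha,\chi)=\bigl(-*d\chi-*[\kappa,\alpha],\ \chi+*d\alpha\bigr)
\]
on $(\Omega^1\oplus\Omega^0)(\Sigma,\mathfrak h_{Q_\infty})$.

\begin{lemma}\label{lem:spectrum}
On the round unit sphere, $\cL$ has an orthonormal basis of smooth eigensections, and no eigenvalue lies in $(-1,0)$.
\end{lemma}

\begin{proof}
Complexify. Each eigenbundle of $\ad\kappa$ has scalar curvature form, so its endomorphism bundle is flat and hence trivial. It therefore splits into parallel line bundles. Consider one on which $\ad\kappa=-ik$. It has degree $2k$, and by complex conjugation we may assume $k\geq0$. On it
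\[
\cL(\alpha,\chi)=(D\chi+ik*\alpha,\ \chi+D^*\alpha),\qquad D=-*d .
\]
The operator $i*$ equals $+1$ on $(1,0)$-forms and $-1$ on $(0,1)$-forms. Accordingly $D=D_++D_-$, where $D_+=i\partial$ and $D_-=-i\bar\partial$, and $D_\pm^*D_\pm=\frac12(d^*d\pm k)$. The cokernel of $D_-$ vanishes, since the degree is nonnegative. On the cokernel of $D_+$ we have $\cL=k\geq0$.

The eigenvalues of $d^*d$ are $\ell(\ell+1)-k^2$, for $\ell=k,k+1,\dots$; see \cite{WY}. The rest of the space is the orthogonal sum of the spans of $D_+\chi,D_-\chi,\chi$, where $\chi$ runs through an orthonormal eigenbasis of $d^*d$. Put $q_\pm=\|D_\pm\chi\|$, so that $2q_\pm^2=\ell(\ell+1)-k^2\pm k$. After normalizing these three vectors, $\cL$ has the matrix
\[
\begin{pmatrix}k&0&q_+\\0&-k&q_-\\q_+&q_-&1\end{pmatrix},
\]
whose characteristic polynomial is $\lambda(\lambda+\ell)(\lambda-\ell-1)$. If $\ell\geq k+1$, its negative root is at most $-1$. If $\ell=k$, then $D_-\chi=0$, so the middle row and column are absent. They carry the root $-k$, and the remaining roots are nonnegative.
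\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}(ii)]
By part (i), $\gamma\lesssim e^{-\sigma t}$ for some $\sigma\in(0,1)$, which we may take irrational. Differentiating \eqref{eq:bog} and using \eqref{eq:converge} gives
\[
\|\dot v-\cL v\|\lesssim e^{-\tau t},\qquad\tau=\min(2\sigma,\nu)\neq1 .
\]
Split $v=v_++v_-$ according to the eigenvalues in $[0,\infty)$ and in $(-\infty,-1]$. Then, almost everywhere,
\[
\frac d{dt}\|v_+\|\geq-Ce^{-\tau t},\qquad\frac d{dt}\|v_-\|\leq-\|v_-\|+Ce^{-\tau t}.
\]
Integrate the first inequality from $t$ to $\infty$, using $v\to0$, and the second from a fixed time to $t$. Since $\nu>1$, we get $\gamma\lesssim e^{-\min(1,2\sigma)t}$. After finitely many repetitions $\gamma\lesssim e^{-t}$, and \eqref{eq:gamma} and \eqref{eq:converge} finish the proof.
\end{proof}

\subsection{Euclidean monopoles and the energy formula}

\begin{proof}[Proof of Corollary \ref{cor:R3}]
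The expansions are Theorem \ref{thm:limit}(ii) with $j=0,1$. As in Lemma \ref{lem:spectrum}, $V$ splits into parallel line bundles on which $\kappa=-ik$ with $2k\in\mathbb Z$. Hence $\exp(4\pi\kappa)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:energy}]
For any invariant inner product, \eqref{eq:YMH} gives $d\langle\Phi,*\nabla_A\Phi\rangle=|\nabla_A\Phi|^2\,\mathrm{vol}$. On the $i$th end, \eqref{eq:expansion} gives $\Phi=\mu_i+o(1)$ and $\nabla_A\Phi=r^{-2}\kappa_i\,dr+o(r^{-2})$. Stokes' theorem yields the first formula. For a monopole, $\mathcal E(A,\Phi)=\|\nabla_A\Phi\|_{L^2(X)}^2$ and $F_{A_{\infty,i}}=\kappa_i\,\mathrm{vol}_{\Sigma_i}$.
\end{proof}

\section{A slowly converging monopole}\label{sec:example}

This section proves Theorem \ref{thm:example}. We construct a monopole whose restriction to every cross-section defines the same semistable holomorphic bundle, which is not polystable.

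\subsection{The manifold and the existence theorem}

Let $T=\mathbb C/(\mathbb Z+i\mathbb Z)$, with its flat metric $g_T$. The manifold
\[
Y=\R_s\times T,\qquad g=ds^2+(1+s^2)g_T,
\]
is AC with two ends and $r=|s|$. Let $Z=S^1_\theta\times Y=\mathbb C^*\times T$, with coordinate $e^{s+i\theta}$ on $\mathbb C^*$. Give it the product K\"ahler metric $(1+s^2)^{-1}(d\theta^2+g)$, which has volume $2\pi^2$.

Anti-self-duality and the $L^2$ norm of the curvature are conformally invariant in dimension four. So an $S^1$-invariant Chern connection on $Z$ with $\Lambda F=0$ and $F\in L^2$ has the form $A\pm\Phi\,d\theta$, where $(A,\Phi)$ is a finite energy monopole on $Y$. We obtain one from the following result.

\begin{theorem}[{Mochizuki \cite[Theorem 2.5 and Corollary 2.10]{Moc}}]\label{thm:mochizuki}
Let $Z$ be a connected K\"ahler manifold with a holomorphic isometric $S^1$-action. Assume:
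\begin{itemize}
\item[(a)] There is an invariant positive integrable function $\varphi$ such that every bounded $f\geq0$ with $\Delta f\leq b\varphi$ weakly, for a constant $b>0$, satisfies $\sup f\leq C(b)(1+\int f\varphi)$. Bounded subharmonic functions are harmonic.
\item[(b)] There is an invariant exhaustion function $\varrho$ with $\partial\varrho\in L^\infty$ and $\partial\bar\partial\varrho\in L^2\cap L^\infty$.
\end{itemize}
Let $E$ be an equivariant holomorphic bundle with an invariant Hermitian metric $h_0$ such that $\tr F(h_0)=0$, $|\Lambda F(h_0)|\lesssim\varphi$ and $F(h_0)\in L^2$. Suppose that $\int_Zi\tr\Lambda F(h_0|_K)<0$ for every invariant saturated subsheaf $K$ with $0<\operatorname{rank}K<\operatorname{rank}E$. Then $E$ has an invariant Hermitian metric $h$, uniformly equivalent to $h_0$, with $\det h=\det h_0$, $\Lambda F(h)=0$ and $F(h)\in L^2$.
\end{theorem}

We check (a) and (b) for our $Z$. Put $s=\sinh t$. The metric becomes $dt^2+(\cosh t)^{-2}d\theta^2+g_T$, and on functions of $t$ we have $\Delta=-\partial_t^2+\tanh t\,\partial_t$. The function $\varrho=(1+t^2)^{1/2}$ satisfies (b).

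For (a), take $\varphi=(1+t^2)^{-1}$. The function $s$ is harmonic, and $\Delta|t|^{-1}\leq-\varphi/2$ for $|t|\geq1$. If $f$ is bounded and $\Delta f\leq b\varphi$, then for each $\epsilon>0$ the function $f+2b|t|^{-1}-\epsilon|s|$ is subharmonic on $\{|t|>1\}$ and tends to $-\infty$ at infinity. Hence $\sup_Zf\leq\sup_{|t|\leq2}f+b$. For $f\geq0$, the local mean value inequality bounds the right side by $C(b+\int f\varphi)$. Taking $b=0$ shows that a bounded subharmonic function attains its supremum, so it is constant.

\subsection{The construction}

Let $0\to\cO_T\to E\to\cO_T\to0$ be the nonsplit extension on $T$. Fix a holomorphic trivialization of $\det E$, and pull $E$ back to $Z$. Every line subbundle of $E\to T$ has degree at most zero. There is a line subbundle $L$ of negative degree: if $\deg L$ is very negative, then $E\otimes L^{-1}$ is globally generated and a generic section has no zeros.

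For a line subbundle $K\subset E$ on $T$, choose a smooth splitting $E=K\oplus K^{-1}$, with extension form $\beta_K\in\Omega^{0,1}(T,K^2)$. Choose also a metric $k$ on $K$ of constant curvature. Given a function $\ell(t)$, consider the metric $e^\ell k\oplus e^{-\ell}k^{-1}$ over $Z$. By the curvature formula for an extension, the diagonal entries of $i\Lambda F$ are
\begin{equation}\label{eq:meancurv}
\pm\bigl(2\pi\deg K+\tfrac12\Delta\ell+e^{2\ell}|\beta_K|_k^2\bigr),
\end{equation}
and the off-diagonal entries are $O(e^\ell|\nabla\beta_K|_k)$.

Define $h_0$ by this formula on the two ends, as follows.
\begin{itemize}
\item For $t\geq1$ take $K=\cO_T$, with $\beta_K$ a nonzero constant form. Scale $k$ so that $|\beta_K|_k^2=\frac14$, and put $\ell=-\frac12\log t$. Then $\frac12\Delta\ell=-\frac1{4t}+O(t^{-2})$, so \eqref{eq:meancurv} is $O(t^{-2})$. The off-diagonal entries vanish.
\item For $t\leq-1$ take $K=L$ and $\ell=s+4\pi(\deg L)\,t$. The first two terms of \eqref{eq:meancurv} add up to $2\pi(\deg L)(1+\tanh t)$, and $e^\ell=O(e^{-|s|/2})$.
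\end{itemize}
Extend $h_0$ over $|t|\leq1$ as an invariant metric of determinant one. Then $\tr F(h_0)=0$ and $|\Lambda F(h_0)|\lesssim\varphi$. On the ends $|F(h_0)|\lesssim1+|\Delta\ell|+e^{2\ell}+e^\ell|\ell'|$, which is bounded. Since $Z$ has finite volume, $F(h_0)\in L^2$.

\begin{lemma}\label{lem:stable}
The metric $h_0$ satisfies the condition on subsheaves in Theorem \ref{thm:mochizuki}.
\end{lemma}

\begin{proof}
A saturated subsheaf of rank one is a subbundle outside a discrete set. If it is invariant, that set is empty, because the action is free. The subbundle is then constant along each copy of $\mathbb C^*$, being holomorphic and $S^1$-invariant. So it is the pullback of a line subbundle $K\subset E$ on $T$.

Write $h_0|_K=e^\lambda k$, where $k$ is a fixed metric on $K\to T$. Then
\[
\int_Zi\Lambda F(h_0|_K)=4\pi^3\deg K-\pi\lim_{S\to\infty}\Bigl[\int_T\partial_s\lambda\Bigr]_{s=-S}^{s=S}.
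\]
On both ends $|\partial_s\lambda|\leq|\partial_s\ell|$, so the end $s\to+\infty$ contributes nothing. As $s\to-\infty$, we have $\ell\to-\infty$ and $\partial_s\ell\to1$. If $K=L$, then $\partial_s\lambda\to1$, and the integral is $4\pi^3\deg L+\pi<0$. If $K\neq L$, the map $K\to E/L$ has only finitely many zeros, and $\partial_s\lambda\to-1$ away from them. By dominated convergence the integral is $4\pi^3\deg K-\pi<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Theorem \ref{thm:mochizuki} gives a metric $h$, and hence a finite energy $\mathrm{SU}(2)$ monopole $(A,\Phi)$ on $Y$. The restriction $a_s$ of $A$ to $\{s\}\times T$ is the Chern connection of $(E,h(s))$.

For a unitary connection $a$ over $(T,g_T)$, consider the singular values of $\bar\partial_a$, that is, the square roots of the eigenvalues of $\bar\partial_a^*\bar\partial_a$ on sections. They are gauge invariant. By the min-max principle, they move by at most $C\|a-a'\|_{C^0}$ when $a$ is replaced by $a'$.

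For the metric $h_0(s)$ with $t\geq1$, the constant section of the second summand is an eigensection, with singular value $e^\ell|\beta_K|_k=\frac12t^{-1/2}$. The metrics $h$ and $h_0$ are uniformly equivalent. By min-max again, $\bar\partial_{a_s}$ has a singular value in $[ct^{-1/2},Ct^{-1/2}]$. The singular values of any fixed connection $A_\infty$ form a discrete set. Hence, in every gauge,
\[
\|a_s-A_\infty\|_{C^0(T,g_T)}\gtrsim t^{-1/2}\quad\text{for large }s.
\]
Since $t=\log r+O(1)$, this is the stated bound in the metric $g$.

To obtain one end, consider $\iota(s,z)=(-s,\bar z+\frac12)$. This is a free, orientation preserving, isometric involution of $Y$. The quotient $X=Y/\iota$ is an AC $3$-manifold with one end, whose link is $T$. The direct image of $(A,\Phi)$ under the double cover $Y\to X$ is a finite energy $\mathrm U(4)$ monopole. Over the end of $X$, it is the direct sum of the restrictions of $(A,\Phi)$ to the two ends of $Y$. So it has the same small singular value, and the same lower bound follows.
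\end{proof}

\end{document}
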